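\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\RA}{\mathrm{RAlt}}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathrm G}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\title{\bfseries The basic rank of the variety of\\ right alternative algebras is infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the variety of right alternative algebras over a field of characteristic~$0$ has infinite basic rank. This solves the right alternative case of a problem posed by Shirshov in 1958. More exactly, for every~$n$ we obtain an identity of all $n$-generated right alternative algebras that fails in every prime nonassociative $(-1,1)$-algebra. In particular, a right alternative algebra of countable dimension need not embed into a finitely generated one. The proof rests on a rigidity property of the twisted superalgebra of vector type within the class of all right alternative superalgebras.
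\end{abstract}

\begin{quote}\small
{\bfseries Key words:} right alternative algebra, $(-1,1)$-algebra, special Jordan algebra, superalgebra of vector type, variety of algebras, basic rank.
\end{quote}

\section*{Introduction}

The ground field $F$ has characteristic~$0$. For a variety $\V$, let $\V_n$ be the subvariety generated by its $n$-generated algebras. The \textit{basic rank} $r_b(\V)$ is the least $n$ with $\V_n=\V$. If there is no such $n$, one writes $r_b(\V)=\aleph_0$.

By classical theorems of A.~I.~Mal'cev and A.~I.~Shirshov, associative algebras and Lie algebras have basic rank~$2$ (see~\cite{Malcev,ZSSS}). Shirshov asked in 1958 for the basic ranks of the main varieties of nearly associative algebras~\cite[Problem~1.159]{Dniester}. S.~V.~Pchelintsev~\cite{Pch75} found the answer $\aleph_0$ for $(-1,1)$-algebras, and I.~P.~Shestakov~\cite{Sh77} found the same answer for alternative and Malcev algebras; see also~\cite{Filippov,Sh22}. In their work on basic superranks, A.~Kuz'min and I.~Shestakov~\cite{KS} recorded the Jordan and the right alternative cases as open. Here we settle the right alternative case.

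Alternative algebras and $(-1,1)$-algebras are right alternative, but this does not answer the question, since infinite basic rank does not pass to larger varieties. For example, the Grassmann algebra generates a variety of infinite basic rank inside the associative variety. One needs identities that hold in \textit{all} $n$-generated right alternative algebras. The difficulty is that such an algebra need not be finitely generated under the Jordan product, so its multiplication operators cannot be handled as in the alternative case. Even the metabelian right alternative algebras contain a variety of infinite basic superrank~\cite[Theorem~6]{KS}.

Our test object is the twisted superalgebra of vector type~$\B$, introduced by Shestakov~\cite{Sh91}. Its Grassmann envelope has the same identities as the prime degenerate $(-1,1)$-algebra of Pchelintsev~\cite{Pch86,PS}. We filter the right multiplication operators by their length and study their leading terms, which supercommute. The main step shows that, near a point determined by~$\B$, the leading term of the multiplication by any commutator vanishes. In a finitely generated algebra this makes certain long operators short. A Jordan-theoretic lemma turns short operators into identities. On~$\B$ the same operators are differential operators of high order, and the identities fail.

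Two ingredients have older sources. The weight argument in Section~\ref{s:weights} follows the idea of H.~Levi's proof of Ritt's low power theorem~\cite{Levi}. Lemma~\ref{l:three} is a polynomial version of the use of three orthogonal idempotents in W.~S.~Martindale's theorem~\cite{Martindale}, and it plays a role similar to that of E.~I.~Zelmanov's tetrad eaters~\cite{Zelmanov}.

\section{Main definitions and results}

The variety $\RA$ of \textit{right alternative algebras} is defined by the identity $(xy)y=xy^2$. A right alternative algebra is a \textit{$(-1,1)$-algebra} if its commutator satisfies the Jacobi identity. We put
\[
x\circ y=\tfrac12(xy+yx),\qquad \br xy=\tfrac12(xy-yx).
\]
Let $\G=\G_0+\G_1$ be the unital Grassmann algebra of countable rank. A superalgebra $A=A_0+A_1$ is right alternative if its \textit{Grassmann envelope} $\G(A)=\G_0\otimes A_0+\G_1\otimes A_1$ is.

The superalgebra $\B$ has even part $F[\tau]$, odd part $F[\tau]u$, and multiplication
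\[
p\cdot q=pq,\qquad p\cdot qu=qu\cdot p=(pq)u,\qquad pu\cdot qu=4p'q+2pq'.
\]
In the notation of~\cite{Sh91,PS} it is $B(F[\tau],2\frac{d}{d\tau},0)$. It is a simple nonassociative $(-1,1)$-superalgebra.

\begin{theorem}\label{t:main}
For every $n$ there is a multilinear identity that holds in all $n$-generated right alternative algebras and fails in $\G(\B)$.
\end{theorem}

\begin{corollary}\label{c:rank}
$r_b(\RA)=\aleph_0$.
\end{corollary}

\begin{corollary}\label{c:prime}
No prime nonassociative $(-1,1)$-algebra lies in any $\RA_n$. Hence every variety of right alternative algebras that contains such an algebra has infinite basic rank.
\end{corollary}

\begin{corollary}\label{c:embed}
For every $n$ there is a finite dimensional nilpotent $(-1,1)$-algebra that embeds into no $n$-generated right alternative algebra. The algebra $\G(\B)$ embeds into no finitely generated right alternative algebra.
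\end{corollary}

Let $A$ be a right alternative superalgebra and $A^\sharp$ its unital hull. The \textit{symbol algebra} $\Sigma(A)=\bigoplus_k\Sigma_k(A)$ is the unital associative supercommutative algebra generated by elements $\xi(x)$ of degree~$1$, $x\in A^\sharp$. Here $\xi$ is linear and reverses parity, and the defining relations are $\xi(1)=0$ and the superization of
\begin{equation}\label{cyc}
\xi(x\circ y)\xi(z)+\xi(y\circ z)\xi(x)+\xi(z\circ x)\xi(y)=0 .
\end{equation}
We write $\alpha(x,y)=\xi(\br xy)$.

Let $\FF$ be the free right alternative superalgebra on even generators $a,y_1,y_2$ and one odd generator $u$, and let $\E$ be its subalgebra generated by $a,u$. Map $\E$ to $\B$ by $a\mapsto\tau$, $u\mapsto u$. If $x\in\E$ has image $p+qu$, put $\sigma(\xi(x))=q(0)$. This defines a homomorphism $\sigma:\Sigma(\E)\to F$ (see Section~\ref{s:aux}). The rigidity property of $\B$ reads as follows.

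\begin{theorem}\label{t:rigid}
There are an even homogeneous element $h\in\Sigma(\E)$ with $\sigma(h)\ne0$ and odd elements $o_1,\dots,o_q\in\Sigma(\E)$ such that
\[
h\,\alpha(y_1,y_2)\in o_1\Sigma(\FF)+\dots+o_q\Sigma(\FF).
\]
\end{theorem}

Section~2 contains preliminaries. We prove Theorem~\ref{t:rigid} in Section~3, and Theorem~\ref{t:main} with its corollaries in Sections~4 and~5. Section~6 lists some open problems.

\subsection*{Common notations}

We use the operators $R_y:x\mapsto xy$ and $T_y:x\mapsto x\circ y$, written on the right, and
\begin{gather*}
U_y(x)=2y\circ(y\circ x)-y^2\circ x,\qquad
\Delta_{x,y}(z)=x\circ(y\circ z)-y\circ(x\circ z),\\
\Pi_{x,y}(z)=\br xy\circ z-\Delta_{x,y}(z).
\end{gather*}

To avoid Koszul signs, we tacitly extend the scalars by $\G$ and \textit{write formulas for even elements}, unless an element is declared to be odd. An odd element $m$ is represented by $\ep m$. The letters $\ep,\ep_1,\ep_2,\dots$ denote generators of $\G$ that do not occur in the other elements under consideration, so they can be cancelled. All linear forms are linear from the left: $\xi(\lambda x)=\lambda\xi(x)$. Multilinear relations remain valid after extension of scalars to any supercommutative algebra. The value of a linear form $f$ at $x$ is also written $f_x$. Thus $\xi_x$ is an odd scalar and $\xi_x^2=0$.

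\section{Operators and their symbols}

\subsection{Preliminary identities}

Let $A$ be a right alternative algebra. Denote by $S=S(A)$ the unital associative algebra generated by symbols $\bar x$, linear in $x\in A^\sharp$, with relations $\bar1=1$ and $\bar x^2=\overline{x^2}$. It has an involution $*$ fixing every $\bar x$, and it acts on $A^\sharp$ by $y\bar x=yx$. Since $1\bar x=x$, the map $x\mapsto\bar x$ embeds $(A^\sharp,\circ)$ into $(S,\circ)$. Hence $(A^\sharp,\circ)$ is a Jordan algebra, and the $\Delta_{x,y}$ are derivations of it. The next identities are forms of standard ones (cf.~\cite[Chap.~16]{ZSSS}).

\begin{proposition}
With $w=\br xy$, every right alternative algebra satisfies
\begin{gather}
(xy)z+(zy)x=2\bigl((x\circ y)\circ z+(z\circ y)\circ x-(x\circ z)\circ y\bigr),\label{mouf}\\
\Pi_{x,y}(zy)=\Pi_{yx,y}(z),\label{pi}\\
w^2-2\Delta_{x,y}(w)=(x\circ y)^2-\tfrac12\bigl(U_x(y^2)+U_y(x^2)\bigr).\label{sq}
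\end{gather}
\end{proposition}

\begin{proof}
Applying $\bar y\bar x\bar y=\overline{U_y(x)}$ to $1$ gives $(yx)y=U_y(x)$, whose linearization is~\eqref{mouf}. Put $c=\frac12(\bar x\bar y-\bar y\bar x)$. Then $1(\bar w-c)=0$ and $c\bar z-\bar zc=2\overline{\Delta_{x,y}(z)}$. Therefore
\[
2\Pi_{x,y}(z)=1\bigl((\bar w-c)\bar z+\bar z(\bar w+c)\bigr)=z(xy)-(zy)x .
\]
Since $z((yx)y)=((zy)x)y$, twice the difference of the two sides of~\eqref{pi} is
\[
(zy)(xy+yx)-((zy)y)x-((zy)x)y=0 .
\]
Finally, $c^2$ is the image in $S$ of the right side of~\eqref{sq}. So~\eqref{sq} is the equality $1(\bar w-c)(\bar w+c)=0$.
\end{proof}

\subsection{The length filtration}

Let $S_k$ be the span of all products of at most $k$ elements $\bar x$.

\begin{lemma}\label{l:gr}
The map $\xi(x)\mapsto\bar x+S_0$ extends to a homomorphism of graded algebras $\Sigma(A)\to\bigoplus_kS_k/S_{k-1}$.
\end{lemma}

\begin{proof}
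The elements $\bar x\bar x$ and $\overline{x^2}\,\bar x=\overline{x^3}$ lie in $S_1$. Linearizing gives anticommutativity and~\eqref{cyc}.
\end{proof}

\begin{lemma}\label{l:fg}
If $A$ is generated by $x_1,\dots,x_n$, then $\Sigma_{n+2}(A)$ lies in the ideal generated by all $\alpha(x,y)$.
\end{lemma}

\begin{proof}
Modulo this ideal we have $\xi(xy)=\xi(x\circ y)$, and~\eqref{cyc} gives
\[
\xi(m)\xi(xy)=\xi(m\circ x)\xi(y)+\xi(m\circ y)\xi(x).
\]
In a product of symbols of monomials, this relation lowers the total degree of the monomials other than the first. Hence the component of degree $k$ is spanned by the products $\xi(m)\xi(x_{i_2})\cdots\xi(x_{i_k})$. For $k=n+2$ two of the generators coincide, and the product is zero.
\end{proof}

\subsection{Auxiliary superalgebras}\label{s:aux}

Let $\Lambda$ be a supercommutative algebra with an even derivation $\lambda\mapsto\lambda'$ and an even element $\gamma$. The twisted superalgebra of vector type $B(\Lambda)=\Lambda+\Lambda u$, with $u$ odd, is given by
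\begin{equation}\label{tw}
(p+\eta u)(q+\zeta u)=pq-2\eta\zeta'+4\zeta\eta'+\gamma\zeta\eta+(p\zeta+q\eta)u ,
\end{equation}
where $p,q$ are even and $\eta,\zeta$ are odd. It is right alternative~\cite{Sh91,PS}, as one also sees directly from~\eqref{tw}. For $\Lambda=F[\tau]$ and $\gamma=0$ we obtain $\B$. We have
\begin{align}
(p+\eta u)\circ(q+\zeta u)&=pq+\eta\zeta'+\zeta\eta'+(p\zeta+q\eta)u,\label{twj}\\
\br{p+\eta u}{q+\zeta u}&=-3(\eta\zeta)'-\gamma\eta\zeta,\label{twb}
\end{align}
and $(p+\eta u)T_u^2=p'+\eta'u$. By~\eqref{twj}, the form $p+\eta u\mapsto\eta$ satisfies~\eqref{cyc}. In particular, $\sigma$ is well defined.

\section{Rigidity of the twisted superalgebra}

\subsection{The ideal of commutator symbols}

Put $\OO=\Sigma(\FF)/(\xi(u)-1)$, $\bu=\ep u$ and $\bu_i=\ep_iu$. The operator $\delta=T_u^2$ is a derivation of $(\FF^\sharp,\circ)$, because $\Delta_{\bu_1,\bu_2}=2\ep_1\ep_2\delta$. As $u\circ u=0$, it kills $u$, so it induces a derivation $\partial$ of $\OO$. Define
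\begin{gather*}
t(x)=\xi(x\circ u),\quad \xi'(x)=\xi(\delta x),\quad t'(x)=t(\delta x),\quad \xi''(x)=\xi(\delta^2x),\\
\gamma=t(u^2),\qquad H=t'(a).
\end{gather*}
On $\FF^\sharp$ the primes agree with $\partial$. After an extension of scalars, all these forms are extended linearly. We have $t(1)=1$ and $t(u)=0$, and the primed forms vanish at $1$ and $u$. Relation~\eqref{cyc} with $z=\bu$ gives
\begin{equation}\label{xi}
\xi(x\circ y)=t_x\xi_y+t_y\xi_x .
\end{equation}
Define a symmetric form $\beta$ and a skew-symmetric form $\omega$ by
\begin{align*}
t(x\circ y)&=t_xt_y+\xi_x\xi'_y+\xi_y\xi'_x+\beta(x,y),\\
t(\br xy)&=3(\xi_y\xi'_x-\xi_x\xi'_y)+\gamma\xi_y\xi_x+\omega(x,y).
\end{align*}
Then $\beta(1,y)=\beta(\bu,y)=\omega(1,y)=\omega(\bu_1,\bu_2)=0$. The forms $\alpha,\beta,\omega$ measure how far $x\mapsto t_x+\xi_xu$ is from being a homomorphism $\FF^\sharp\to B(\OO)$. Write $(yx)y=U_y(x)$ as
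\[
\br{yx}y+\br yx\circ y=y\circ(y\circ x)-y^2\circ x
\]
and apply $\xi$. The terms $3\xi_y\xi_x\xi'_y$ on the two sides cancel, and we get
\begin{equation}\label{main}
\alpha(yx,y)+t_y\alpha(y,x)+\omega(y,x)\xi_y=\xi_y\beta(x,y)-\xi_x\beta(y,y).
\end{equation}

Let $I$ be the ideal of $\OO$ generated by all $\partial^j\alpha(x,y)$ with $j\ge0$ and $x,y\in\FF$. Let $\Gamma$ be the unital subalgebra generated by $\gamma$, $t_g$, $\xi_g$ for $g\in\{a,y_1,y_2\}$ and all their derivatives.

\begin{lemma}\label{l:split}
The values of $\beta$ and $\omega$ lie in $I$, and $\OO=\Gamma\oplus I$.
\end{lemma}

\begin{proof}
Work over $\OO/I$ and let $\xi_y=0$. Relation~\eqref{main} with $x=\bu$ gives $\beta(y,y)=0$. Since $u$ and $\ker\xi$ span the whole module, $\beta=0$. Linearizing~\eqref{main} at $(y,\bu)$ now gives $\omega(y,x)=0$, so $\omega=0$. Hence $x\mapsto t_x+\xi_xu$ is a homomorphism to $B(\OO/I)$, and therefore $\OO=\Gamma+I$.

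Let $\Lambda$ be the free supercommutative differential algebra on the symbols $\gamma,t_g,\xi_g$. Map $\FF$ to $B(\Lambda)$ by $u\mapsto u$, $g\mapsto t_g+\xi_gu$. Taking the coefficient of $u$ defines a differential homomorphism $\OO\to\Lambda$. It kills $I$ by~\eqref{twb}, and it is left inverse to the natural map $\Lambda\to\OO$, whose image is $\Gamma$. Thus $\Gamma\cap I=0$.
\end{proof}

\subsection{Congruences modulo a Jordan square}

The subscript $H$ denotes localization at $H$. In this subsection we work in $\Gamma_H\otimes\FF^\sharp$ and reduce the values of $\xi,t,\xi',t',\xi''$ modulo $I_H$. The values of these forms on a product are then given by~\eqref{tw} and its derivatives. Put
\[
N=\ker\xi\cap\ker t,\qquad P=N\cap\ker\xi',\qquad Q=P\cap\ker t'.
\]
The whole algebra is $\Gamma_H1\oplus\Gamma_Hu\oplus N$. For $x,y\in N$ we have
\begin{equation}\label{NN}
xy\in P,\qquad t'(xy)=-6\xi'_x\xi'_y,\qquad \xi''(xy)=2t'_x\xi'_y+2t'_y\xi'_x .
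\end{equation}
In particular, $NP+PN+N\circ N\subseteq Q$. For $y\in N$, the values of $(\xi,t,\xi')$ at $y\bu$ and at $\bu y$ are, respectively,
\begin{equation}\label{table}
(0,\;4\ep\xi'_y,\;\ep t'_y)\quad\text{and}\quad(0,\;-2\ep\xi'_y,\;\ep t'_y).
\end{equation}

The elements $a_0=a-t_a-\xi_au$ and $s_0=a\circ u-\xi'_a-t_au$ lie in $N$. The values of $(\xi',t')$ at them are $(\xi'_a,H)$ and $(H,\xi''_a)$. So the odd element
\[
s=(H-H^{-1}\xi''_a\xi'_a)^{-1}(s_0-H^{-1}\xi''_aa_0)
\]
satisfies $\xi'(s)=1$ and $t'(s)=0$, and $N=\Gamma_Hs\oplus P$. Put $\bs=\ep_2s$ and $r=s^2/6$. Then $\br{\ep s}{\bs}=-6\ep\ep_2r$, and by~\eqref{NN} we have $r\in P$ and $t'_r=1$.

\begin{proposition}\label{p:NP}
$\br NP\subseteq N\circ N$.
\end{proposition}

The proof occupies the rest of this subsection. The sign $\equiv$ denotes congruence modulo $\Gamma_H1+\Gamma_Hu+N\circ N$. For elements of $N$ this is congruence modulo $N\circ N$. For $y\in N$ and any $x$,
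\begin{equation}\label{jm}
x\circ y\equiv t_xy+\xi_x(y\circ u).
\end{equation}
For $y,z\in N$ put $y\diamond z=(y\circ z)\circ u$. This is an odd element of $P$, symmetric in $y,z$. The element $\Delta_{\bu,y}(z)$ lies in $N$, and
\begin{equation}\label{del}
\Delta_{\bu,y}(z)\equiv\ep(y\diamond z-\xi'_zy).
\end{equation}
Being a derivation that preserves $N$, the map $\Delta_{\bu,y}$ preserves $N\circ N$. Hence
\begin{equation}\label{desc}
N\diamond(N\circ N)\equiv0 .
\end{equation}
By~\eqref{table} and~\eqref{jm}, identity~\eqref{mouf} gives, for $x,y,z\in N$,
\begin{gather}
\br{y\bu}z+\br{z\bu}y\equiv-2\ep(y\diamond z+\xi'_yz+\xi'_zy),\label{A}\\
(yz)\bu\equiv2\ep(y\diamond z+2\xi'_zy-\xi'_yz)-\br{\bu z}y,\label{Bb}\\
\br{yx}z+\br{zx}y\equiv0.\label{C}
\end{gather}
If $y\in P$, then $y\bu,\bu y\in N$. For $x\in N$, the equality $\Pi_{\bu,y}(xy)=\Pi_{y\bu,y}(x)$ and~\eqref{del} then give $y\diamond xy\equiv0$. Linearizing,
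\begin{equation}\label{D}
xy\diamond z\equiv-\,xz\diamond y\qquad(x\in N,\ y,z\in P).
\end{equation}
Put $V=PP+N\circ N$. Note that $V\subseteq Q$.

\begin{lemma}\label{l:1}
We have $\br NP\subseteq V$ and $P\diamond P\subseteq V$. Moreover, $z\diamond q+\xi'_zq\in V$ for $z\in N$, $q\in Q$.
\end{lemma}

\begin{proof}
Let $P_0=\{p\in P\mid\br Np\subseteq V\}$. By~\eqref{C}, $PP\subseteq P_0$. Let $m\in N\circ N$. Then $m\bu\in P$ and $r\bu\in\ep s+P$, so~\eqref{A} for the pair $(r,m)$ gives $\br{\ep s}m\in V$. Thus $m\in P_0$, and $V\subseteq P_0$. Now~\eqref{A} for the pair $(m,z)$, with $z\in N$, gives $\br{m\bu}z\equiv-\br{z\bu}m\in V$. Hence
\begin{equation}\label{mu}
(N\circ N)\bu\subseteq P_0 .
\end{equation}

Let $p\in P$. By~\eqref{table}, $p\bu$ and $\bu p$ lie in $\ep t'_ps+P$, while $\bs\bu$ and $\bu\bs$ lie in $\Gamma_H1+P$. Modulo $V$, relation~\eqref{A} therefore gives
\[
2\ep(p\diamond\bs)=\ep\ep_2(6t'_pr-2p).
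\]
The sum of the relations~\eqref{Bb} for the pairs $(p,\bs)$ and $(\bs,p)$ gives, again modulo $V$,
\[
2(p\circ\bs)\bu=4\ep(p\diamond\bs)+2\ep\ep_2p+6\ep\ep_2t'_pr=\ep\ep_2(18t'_pr-2p).
\]
By~\eqref{mu}, $p-9t'_pr\in P_0$. Taking $p=r$ we get $r\in P_0$, and so $P_0=P$. The other two assertions now follow from~\eqref{A}, since $N\bu\subseteq\Gamma_H1+N$ and $Q\bu\subseteq P$.
\end{proof}

\begin{lemma}\label{l:2}
$V=P\diamond V+N\circ N$.
\end{lemma}

\begin{proof}
Let $x\in N$ and $q\in Q$, and put $q_1=q\circ\bu_1\in P$. We have $\br\bu x=-3\ep\xi'_x+\hat x$ with $\hat x\in P$, and
\[
\Delta_{\bu,x}(q)\circ\bu_1=\Delta_{\bu,x}(q_1)-q\circ\Delta_{\bu,x}(\bu_1),\qquad
\Delta_{\bu,x}(\bu_1)=\ep\ep_1\delta x .
\]
By~\eqref{jm} and~\eqref{del},
\begin{equation}\label{L}
\Pi_{\bu,x}(q)\circ\bu_1\equiv\ep\ep_1t'_xq+\ep_1(\hat x\diamond q)-\ep(x\diamond q_1)-4\ep\xi'_xq_1 .
\end{equation}
For $x,y,z\in N$, the equality $\Pi_{1,y}=0$ and~\eqref{desc} give
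\begin{equation}\label{R}
\Pi_{x\bu,y}(z)\circ\bu_1\equiv\ep_1\bigl(\br{x\bu}y\diamond z\bigr).
\end{equation}

Now let $y,z\in P$. Apply $T_{\bu_1}$ to the following linearization of~\eqref{pi}:
\[
\Pi_{\bu,\bs}(zy)+\Pi_{\bu,y}(z\bs)=\Pi_{\bs\bu,y}(z)+\Pi_{y\bu,\bs}(z).
\]
By~\eqref{L}, \eqref{R} and Lemma~\ref{l:1}, the last three terms become congruent to elements of $V$. In the first term, $q_1=zy\circ\bu_1$ lies in $Q$, since $t'(q_1)=\ep_1\xi''(zy)=0$. So $\bs\diamond q_1+\ep_2q_1\in V$, and the first term becomes $-3\ep\ep_2q_1$ modulo $V$. Therefore $zy\circ\bu_1\in V$.

Next apply $T_{\bu_1}$ to $\Pi_{\bu,y}(zy)=\Pi_{y\bu,y}(z)$. We obtain
\[
\ep\ep_1t'_y\,zy\equiv\ep\bigl(y\diamond(zy\circ\bu_1)\bigr)-\ep_1(\hat y\diamond zy)+\ep_1\bigl(\br{y\bu}y\diamond z\bigr),
\]
and the right side lies in $P\diamond V$. Taking $y=r$, and then linearizing at $(r,y)$, we get $PP\subseteq P\diamond V+N\circ N$. The opposite inclusion follows from Lemma~\ref{l:1}.
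\end{proof}

\begin{lemma}\label{l:3}
Modulo $N\circ N$, we have $P\diamond(P\diamond V)\subseteq V\diamond V$ and $V\diamond(V\diamond V)=0$.
\end{lemma}

\begin{proof}
For $x,y,z\in P$, let $\psi(x,y,z)$ be the class of $xy\diamond z$ modulo $N\circ N$. By~\eqref{desc} and~\eqref{D}, $\psi$ is skew-symmetric and vanishes if one argument lies in $N\circ N$. By~\eqref{C}, $\psi(yx,y,z)=0$, so $\psi(x_1x_2,x_3,x_4)$ is skew-symmetric in four variables. Consequently $\psi(x_1x_2,x_3x_4,x_5)$ is skew-symmetric in $x_1,x_2,x_5$ and in $x_3,x_4,x_5$, hence in all five variables. But the even permutation $(13)(24)$ changes its sign. Thus $\psi(V,V,P)=0$.

Let $q\in PP$ and $y,z\in P$. By~\eqref{Bb} and Lemma~\ref{l:1}, $q\bu\in V$. By~\eqref{A},
\[
\bigl(-2\ep(y\diamond q)\bigr)\diamond z\equiv(y\bu)q\diamond z+\psi(q\bu,y,z).
\]
By~\eqref{D}, the right side is congruent to $-(y\bu)z\diamond q+yz\diamond q\bu$, which lies in $V\diamond V$. If $y,z\in V$, then $y\bu\in P$, and the right side is $\psi(y\bu,q,z)+\psi(q\bu,y,z)=0$.
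\end{proof}

By Lemmas~\ref{l:1}--\ref{l:3}, modulo $N\circ N$ we have
\[
V=P\diamond(P\diamond V)\subseteq V\diamond V\subseteq V,\qquad\text{so}\qquad V=V\diamond(V\diamond V)=0 .
\]
Together with Lemma~\ref{l:1}, this proves Proposition~\ref{p:NP}.

\subsection{Rigidity to the first order}

Let $\mathfrak n$ be the ideal of $\OO$ generated by the odd elements of $\Sigma(\E)$. It is stable under $\partial$.

\begin{proposition}\label{p:first}
The form $\alpha$ vanishes in $\Lambda=\OO_H/(I^2+\mathfrak n)_H$.
\end{proposition}

\begin{proof}
All equalities in this proof are in $\Lambda$. Since $\Gamma_H$ is a subalgebra of $\OO_H$, the module $\Lambda\otimes\FF^\sharp$ is spanned by $1,u,s$ and $P$. The forms $\xi,t$ map $N$ into $I$. In any product with an element of $I$ we may use the values of the forms modulo $I$.

By~\eqref{xi}, $\xi(N\circ N)=0$, so $\alpha(N,P)=0$ by Proposition~\ref{p:NP}. The values of $\alpha$ on pairs from $\{u,s\}$ are odd expressions in $\xi(\E)$ and $H^{-1}$, so they vanish too. Hence
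\[
\alpha(x,y)=\xi_x\eta_y-\xi_y\eta_x,
\]
where the form $\eta$ is defined by $\alpha(\bu,y)=\ep\eta_y$. It has values in $I$ and vanishes at $1,u,s$. Relation~\eqref{main} with $y\in N$ and $x=\bu$ now gives $\beta(y,y)=0$, so $\beta=0$. The linearization of~\eqref{main} at $(y,\bu)$ gives
\begin{equation}\label{om}
\omega(y,x)=\eta(yx)\qquad(y\in N;\ x\in N\text{ or }x=\bu_1).
\end{equation}

Since $\beta=0$, the map $x\mapsto t_x+\xi_xu$ from $\FF^\sharp$ to $B(\Lambda)$ preserves the Jordan product. Fix $x,y$, put $\pi=\xi_x\xi_y$, and omit the arguments of $\alpha,\omega$. The image of $\br xy$ is $w_0+w_1$, where $w_0=-3\pi'-\gamma\pi$ is the bracket of the images and $w_1=\omega+\alpha u$. Both $w_0$ and $w_0+w_1$ satisfy~\eqref{sq} with the same right side, and $w_1^2=0$. So $w_0\circ w_1=\Delta_{x,y}(w_1)$. By~\eqref{twj}, the $\Lambda$-component of $x\circ(y\circ w_1)$, for fixed $w_1$, equals $\xi_xt'_y\alpha+\pi\omega'$ plus terms symmetric in $x,y$. Therefore
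\begin{equation}\label{lin}
(3\pi'+\gamma\pi)\omega+2\pi\omega'+(\xi_xt'_y-\xi_yt'_x)\alpha=0 .
\end{equation}
Regarding $\pi'$ and $\omega'$ as bilinear forms, we may extend scalars in~\eqref{lin}.

Linearize~\eqref{lin} in $x$ at $(x,\bu)$, with $x,y\in N$. The result is $3\ep\xi'_y\omega(x,y)=0$. A further linearization at $(y,\bs)$ shows that $\omega(N,P)=0$. Hence
\[
\omega(x,y)=\mu\xi'_x\xi'_y+\xi_x\zeta_y-\xi_y\zeta_x
\]
for an even element $\mu\in I$ and a linear form $\zeta$ with values in $I$. For $x,y\in\FF^\sharp$ we get
\[
\pi\omega=\pi\mu\xi'_x\xi'_y,\qquad
\pi'\omega=-\pi(\xi'_x\zeta_y-\xi'_y\zeta_x),\qquad
\pi\omega'=\pi(\mu\xi'_x\xi'_y)'-\pi'\omega .
\]
Thus~\eqref{lin} takes the form $\pi\,\Omega(x,y)=0$, where
\[
\Omega(x,y)=t'_x\eta_y-t'_y\eta_x+\xi'_x(2\mu\xi''_y-\zeta_y)-\xi'_y(2\mu\xi''_x-\zeta_x)+(2\mu'+\gamma\mu)\xi'_x\xi'_y .
\]
Linearizing at $(x,\bu_1)$ and $(y,\bu_2)$, we see that $\Omega(N,N)=0$.

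The equality $\Omega(r,P)=0$ gives $\eta=\kappa t'$ on $P$, with $\kappa=\eta_r$. Both sides vanish at $1,u,s$, so $\eta=\kappa t'$ everywhere. By~\eqref{om} and~\eqref{NN}, $\mu=-6\kappa$. For $y\in P$, relation~\eqref{om} also gives
\[
-\ep\zeta_y=\omega(y,\bu)=\kappa t'(y\bu)=4\kappa\ep\xi''_y .
\]
Hence $0=\Omega(\bs,y)=-8\kappa\ep_2\xi''_y$. For $y=r\circ\ep s$ we have $\xi''_y=2\ep$ by~\eqref{NN}. So $\kappa=0$, and $\alpha=0$.
\end{proof}

\subsection{The weight argument}\label{s:weights}

Nakayama's lemma cannot be applied at once, because $I$ is given by infinitely many generators. In this subsection we work in $\OO/\mathfrak n$ and keep the letter $I$ for the image of $I$.

\begin{lemma}\label{l:levi}
The ideal $I_H$ is finitely generated, and $I_H=I_H^2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:first}, $H^k\alpha(y_1,y_2)\in I^2$ for some $k$. Substitutions for $y_1,y_2$ fix $H$ and preserve $I$ and $\mathfrak n$. So $H^k\alpha(x,y)\in I^2$ for all $x,y$, with the same~$k$.

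Give $\xi(m)$ the weight $\deg m-1$ for every monomial $m\in\FF$. This defines a nonnegative grading of $\OO/\mathfrak n$. The element $H^k$ has weight $3k$, and $\partial$ raises weights by $2$. By \textit{generators} we mean the elements $\partial^j\alpha(m_1,m_2)$, where $m_1,m_2$ are monomials. There are finitely many generators of each weight. Differentiating the inclusion above, we see that for every generator $\theta$
\begin{equation}\label{red}
H^k\theta\in I^2+(\text{the ideal generated by the generators of smaller weight}).
\end{equation}
Induction on the weight gives $I_H=I_H^2$.

Let $I_0$ be the ideal generated by the generators of weight at most $3k$. We claim that every nonempty product $\theta_1\cdots\theta_p$ of generators lies in $(I_0)_H$. We may assume that all the weights exceed $3k$, and we use induction on the nonnegative integer $\sum_i(\operatorname{wt}\theta_i-3k-1)$. Multiply the product by $H^k$ and apply the homogeneous form of~\eqref{red} to $\theta_1$. In each resulting term, $\theta_1$ is replaced either by one generator of smaller weight, or by two generators of total weight at most $\operatorname{wt}\theta_1+3k$. In both cases the sum decreases. This proves the claim, and $I_H=(I_0)_H$.
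\end{proof}

By Lemma~\ref{l:levi} and Nakayama's lemma, $(1-i)I_H=0$ for some even $i\in I_H$. Clearing denominators, we obtain in $\OO$
\[
(H^l-i_1)\,\alpha(y_1,y_2)\in\mathfrak n
\]
for some $l$ and some even $i_1\in I$. Take the component of this relation that is linear in $y_1$ and in $y_2$. It reads $h_0\alpha(y_1,y_2)\in\mathfrak n$, where $h_0$ is the part of $H^l-i_1$ not involving $y_1,y_2$.

Extend $\sigma$ to $\OO$ by sending $y_1,y_2$ to $0\in\B$. Then $\sigma(H)=1$, and $\sigma(I)=0$ by~\eqref{twb}. So $\sigma(h_0)=1$. Finally, lift the relation to $\Sigma(\FF)$ and make it homogeneous by inserting powers of $\xi(u)$. A homogeneous element of the ideal $(\xi(u)-1)$ is annihilated by a power of $\xi(u)$. Multiplying by this power gives the required relation.

Theorem~\ref{t:rigid} is proved.

\section{Operators of bounded length}

From now on, $A$ is the free right alternative algebra of rank $n$, and $S=S(A)$. We regard $\G\otimes A$ as a superalgebra with odd part $\G_1\otimes A$.

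Let $\HH\supset\E$ be the free right alternative superalgebra on even generators $a,y$ and odd generators $u,v$. Every homomorphism $\HH\to\G\otimes A$ induces a homomorphism $\Sigma(\HH)\to\G\otimes\Sigma(A)$. Let $C$ be the quotient of $\Sigma(\HH)$ by the intersection of the kernels of all these maps. It is a graded algebra. The even inner derivations of $(\HH,\circ)$ act on $C$, because each of the maps intertwines them with inner derivations of $(\G\otimes A,\circ)$.

\subsection{An element with nilpotent symbol}

\begin{lemma}\label{l:nil}
The element $h\xi(u)$ is nilpotent in $C$.
\end{lemma}

\begin{proof}
Fix a homomorphism $\HH\to\G\otimes A$. By Lemma~\ref{l:fg}, the image of $\xi(u)^{n+2}$ lies in the ideal generated by $\alpha(A,A)$. By Theorem~\ref{t:rigid}, the image of $h\xi(u)^{n+2}$ then lies in the ideal generated by the images of $o_1,\dots,o_q$. These are odd, so the $(q+1)$-th power of this ideal is zero. The exponent does not depend on the homomorphism.
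\end{proof}

\begin{lemma}\label{l:z}
There is an odd element $z\in\E$ such that $\xi(z)$ is nilpotent in $C$ and $\sigma(\xi(z))\ne0$.
\end{lemma}

\begin{proof}
Modulo the ideal generated by the odd elements of $\Sigma(\E)$, we can write $h=f(\xi(m_1),\dots,\xi(m_l))$, where the $m_i\in\E$ are odd and $f$ is a homogeneous polynomial. For odd $m$ put
\[
M_m=T_{(m\circ a)\circ u}-T_{m\circ u}T_a,\qquad\text{and let}\qquad z=u\,f(M_{m_1},\dots,M_{m_l}),
\]
with any order of the factors in the monomials of $f$.

Let $\chi$ be a homomorphism from $\Sigma(\E)$ to a field, and write $\xi$ for $\chi\xi$. Then $\xi$ vanishes on even elements. For even $g$ and odd $m,m'$, relation~\eqref{cyc} gives
\[
\xi(m\circ g)\xi(m')=\xi(m'\circ g)\xi(m).
\]
Taking $m'=m\circ g$, we see that $\xi(m)=0$ implies $\xi(m\circ g)=0$. So $\xi(z)=0$ if $\xi(u)=0$.

If $\xi(u)\ne0$, rescale $\xi$ so that $\xi(u)=1$. Then $\xi(m\circ g)=t(g)\xi(m)$. Hence $M_m$ multiplies the value of $\xi$ at any odd element by
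\[
t((m\circ a)\circ u)-t(m\circ u)t(a)=\xi(\delta(m\circ a))-\xi(\delta m\circ a)=t(\delta a)\xi(m).
\]
Therefore $\xi(z)=t(\delta a)^{\deg f}\chi(h)$. For $\chi=\sigma$ this equals $\sigma(h)\ne0$. If $\chi$ factors through $C$, it equals $0$ by Lemma~\ref{l:nil}. So every homomorphism from $C$ to a field kills $\xi(z)$, and $\xi(z)$ is nilpotent.
\end{proof}

\subsection{Reduction of length}

\begin{proposition}\label{p:len}
There are an even element $e\in\E$ with nonzero image in $\B$ and a number $\ell$ such that, for every homomorphism $\E\to\G\otimes A$,
\[
S_{\ell+1}\,\bar e^{\,2}\subseteq\G_0\otimes S_\ell .
\]
\end{proposition}

\begin{proof}
Let $C'=C[\xi(v)^{-1}]$, and let $Z$ be the kernel of $\xi:\HH\to C'$. By~\eqref{cyc}, formula~\eqref{xi} holds in $C'$ with $\xi(x\circ v)/\xi(v)$ in place of $t_x$. It follows that $Z\circ Z\subseteq Z$, and that $\xi(\Delta_{x,x'}(m))$ always lies in the ideal generated by $\xi(x)$ and $\xi(x')$. Also, $Z$ is stable under even inner derivations.

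Take $z$ from Lemma~\ref{l:z}, with $\xi(z)^k=0$ in $C$. Consider the derivation $d=T_z^2$. Since $\Delta_{\ep_1z,\ep_2z}=2\ep_1\ep_2d$, we have $dC'\subseteq\xi(z)C'$. Moreover, $dz=0$. Hence $d^kC'\subseteq\xi(z)^kC'=0$, that is, $d^k\HH\subseteq Z$. Put
\[
e=d^{3k}(a^{3k}).
\]
The image of $z$ in $\B$ is $p(\tau)u$ with $p(0)\ne0$, and $d$ acts on $F[\tau]$ as $p^2\frac{d}{d\tau}$. So the image of $e$ is a polynomial with nonzero constant term.

In commuting variables, $X^{3k}$ lies in the ideal generated by $(X+Y)^k$ and $X^kY^k$. Let $X$ and $Y$ act as $d$ on the two factors of a Jordan product. The Leibniz rule gives
\[
e\circ y\in d^k\HH+d^k\HH\circ d^k\HH\subseteq Z .
\]
Since $e\in Z$, also $U_e(y)=(y\circ e)\circ e-\Delta_{y,e}(e)\in Z$. So there is an $\ell$ such that $\xi(m)\xi(v)^\ell=0$ in $C$ for each $m\in\{e,\ y\circ e,\ U_e(y)\}$.

Fix values of $a,u$ in $\G\otimes A$ and a value of $y$ in $A$. Substitute $v=\sum_{i=1}^\ell\ep_ix_i$ with $x_i\in A$. We get $\xi(m)\xi(x_1)\cdots\xi(x_\ell)=0$. By Lemma~\ref{l:gr}, $S_\ell\bar m\subseteq\G_0\otimes S_\ell$ for these three elements $m$. It remains to use the equality
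\[
\bar y\,\bar e^{\,2}=2\,\overline{y\circ e}\;\bar e-\overline{U_e(y)} .\qedhere
\]
\end{proof}

\section{Identities of finitely generated algebras}

\subsection{A family of Jordan elements}

Consider the free associative algebra on $a,x_1,x_2,\dots$ with the involution $*$ fixing the generators. Let $\mathrm{SJ}$ be the Jordan subalgebra they generate. Put $\{X\}=X+X^*$ and $D(X)=aX-Xa$.

\begin{lemma}\label{l:three}
For $0<j<m$ and all sufficiently large $\nu$,
\[
\bigl\{D^\nu\bigl(D^\nu(x_1\cdots x_j)\,D^\nu(x_{j+1}\cdots x_m)\bigr)\bigr\}\in\mathrm{SJ}.
\]
\end{lemma}

\begin{proof}
For $i<k$, let polynomials in $\lambda_i,\dots,\lambda_k$ act on $W_{ik}=x_{i+1}\cdots x_k$ by
\[
\lambda_i^{p_i}\cdots\lambda_k^{p_k}\cdot W_{ik}=a^{p_i}x_{i+1}a^{p_{i+1}}\cdots x_ka^{p_k}.
\]
Let $J_{ik}$ be the ideal of those polynomials $f$ for which $\{gf\cdot W_{ik}\}\in\mathrm{SJ}$ for all $g$. We must show that a power of $(\lambda_0-\lambda_j)(\lambda_j-\lambda_m)(\lambda_0-\lambda_m)$ lies in $J_{0m}$. We first prove:
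\begin{enumerate}
\item[(i)] $1\in J_{i,i+1}$;
\item[(ii)] $(\lambda_i-\lambda_l)(\lambda_l-\lambda_k)(\lambda_i-\lambda_k)J_{il}J_{lk}\subseteq J_{ik}$ for $i<l<k$;
\item[(iii)] $(\lambda_i-\lambda_k)(\lambda_{i+1}-\lambda_k)J_{i+1,k}\subseteq J_{ik}$ for $i+1<k$;
\item[(iv)] $(\lambda_k-\lambda_i)(\lambda_{k-1}-\lambda_i)J_{i,k-1}\subseteq J_{ik}$ for $i+1<k$.
\end{enumerate}
Property (i) says that $a^pxa^q+a^qxa^p\in\mathrm{SJ}$. If $\{X\},\{Y\}\in\mathrm{SJ}$, then
\[
2\{X\}\circ\{Y\}=\{XY\}+\{XY^*\}+\{X^*Y\}+\{X^*Y^*\}\in\mathrm{SJ}.
\]
Take $X=f\cdot W_{il}$ and $Y=g\cdot W_{lk}$, with $f\in J_{il}$ and $g\in J_{lk}$, and rename the variables of $g$ as $\mu_l,\dots,\mu_k$. Extend linearly from the products $f(\lambda)g(\mu)$ to all polynomials $\Theta$ in the ideal they span. The four summands depend only on the restrictions of $\Theta$ to the hyperplanes
\[
\lambda_l=\mu_l,\qquad\lambda_l=\mu_k,\qquad\lambda_i=\mu_l,\qquad\lambda_i=\mu_k,
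\]
respectively. A factor $(\lambda_l-\mu_k)(\lambda_i-\mu_l)(\lambda_i-\mu_k)$ in $\Theta$ kills the last three summands. This proves (ii).

For (iii), take $l=i+1$ and
\[
\Theta=(\lambda_i-\mu_k)(\lambda_l-\mu_k)\,g(\mu)\,g_1(\lambda_i+\lambda_l,\mu_l,\dots,\mu_k),
\]
with $g_1$ arbitrary. The second and fourth summands vanish. The first and third are equal, since $\Theta$ is symmetric in $\lambda_i,\lambda_l$. On the hyperplane $\lambda_l=\mu_l$ the last factor is an arbitrary polynomial. This proves (iii), and (iv) is its mirror image.

Fix a point $(c_0,\dots,c_m)$ over the algebraic closure of $F$. Call a segment $[i,k]$ \textit{good} if some element of $J_{ik}$ is nonzero at this point. We claim that $[i,k]$ is good whenever $c_i,c_l,c_k$ are distinct for some $i<l<k$, and we use induction on $k-i$. Take the least such $l$. Then $c_i,\dots,c_{l-1}$ differ from $c_l$, so $[i,l]$ is good by (i) and (iii). If $c_i$ occurs among $c_l,\dots,c_k$, then $[l,k]$ is good by induction, and (ii) applies. Otherwise, repeated use of (iv) extends $[i,l]$ to $[i,k]$.

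Thus $J_{0m}$ has no zero at which $c_0,c_j,c_m$ are distinct. Hilbert's Nullstellensatz completes the proof.
\end{proof}

\subsection{Infiniteness of the basic rank}

Take $e$ and $\ell$ from Proposition~\ref{p:len}. Choose an even $\nu>0$ for which Lemma~\ref{l:three} holds with $j=\ell+1$ and $m=2\ell+2$. Let $D$ now denote commutation with $R_a$, and put
\[
\varphi=R_e^{8\nu}R_u^{4\nu}R_e^{8\nu},\qquad \Phi=D^\nu\bigl((D^\nu\varphi)^2\bigr),\qquad
f_n(w,a,u)=w\Phi-w(1\Phi).
\]
Thus $f_n$ is a superpolynomial in two even variables $w,a$ and one odd variable $u$.

\begin{lemma}\label{l:holds}
The superalgebra $\G\otimes A$ satisfies $f_n=0$.
\end{lemma}

\begin{proof}
Fix values of $a,u$, and read $\varphi$ and $\Phi$ in $\G_0\otimes S$, with $\bar x$ in place of $R_x$. Repeated use of Proposition~\ref{p:len} gives $\bar u^{4\nu}\bar e^{\,8\nu}\in\G_0\otimes S_\ell$. Since $\bar e^{\,8\nu}=\overline{e^{8\nu}}$, we get $\varphi\in\G_0\otimes S_{\ell+1}$. The space $S_{\ell+1}$ is spanned by the products of exactly $\ell+1$ elements $\bar x$ with $x\in A^\sharp$. So Lemma~\ref{l:three} shows that $\Phi+\Phi^*\in\G_0\otimes S_1$.

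The coefficients of $u$ anticommute, so $(\bar u^2)^*=-\bar u^2$ and $\varphi^*=\varphi$. As $\nu$ is even, $\Phi^*=\Phi$. Hence $\Phi=\bar x$ for some $x\in\G_0\otimes A^\sharp$. Applying this to $1$ gives $x=1\Phi$, and therefore $w\Phi=w(1\Phi)$.
\end{proof}

\begin{lemma}\label{l:fails}
The superalgebra $\B$ does not satisfy $f_n=0$.
\end{lemma}

\begin{proof}
Substitute $\tau$ for $a$ and the element $u\in\B$ for $u$. On $\B_0=F[\tau]$ the operator $R_u^2$ is $4\frac d{d\tau}$, and $R_e$ is multiplication by a nonzero polynomial. So $\varphi$ is a differential operator of order $2\nu$. In characteristic~$0$, commutation with $\tau$ lowers a positive order by exactly one. Hence $D^\nu\varphi$ has order $\nu$, and $\Phi$ has order $\nu>0$. It cannot coincide with multiplication by the polynomial $1\Phi$.
\end{proof}

Linearize $f_n$ completely, and multiply each monomial by the sign of the permutation of its odd variables. By Lemma~\ref{l:holds}, the resulting multilinear polynomial is an identity of $A$, and hence of every $n$-generated right alternative algebra. By Lemma~\ref{l:fails}, it is not an identity of $\G(\B)$.

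Theorem~\ref{t:main} is proved.

\smallskip

Corollary~\ref{c:rank} follows, since $\G(\B)\in\RA$. By~\cite[Theorems~A and~B]{PS}, the Grassmann envelope of any simple nonassociative $(-1,1)$-superalgebra generates the smallest variety of $(-1,1)$-algebras that contains a prime nonassociative algebra. So the identity of Theorem~\ref{t:main} fails in every prime nonassociative $(-1,1)$-algebra, which gives Corollary~\ref{c:prime}.

For Corollary~\ref{c:embed}, let $m$ be the degree of this identity. Take the free algebra of rank $m$ in the variety generated by $\G(\B)$, and factor out all monomials of degree greater than $m$. The result is a finite dimensional nilpotent $(-1,1)$-algebra in which the identity fails. The assertion on $\G(\B)$ is immediate from Theorem~\ref{t:main}.

\section{Open problems}

\begin{enumerate}
\item Does $\RA$ have a finite basic superrank in the sense of~\cite{KS}?
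\item Theorem~\ref{t:main} shows that infinitely many of the inclusions $\RA_n\subseteq\RA_{n+1}$ are strict. Are all of them strict?
\item Our proof does not give the element $h$ explicitly. What is the least degree of an identity of $\RA_n$ that fails in $\RA$?
\item Is the basic rank of $\RA$ infinite over a field of positive characteristic?
\end{enumerate}

\end{document}
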